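\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Curvature estimates from logarithmic concavity]{A short proof of the curvature estimates for convex solutions of Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li-Ren-Wang bounded the curvature of closed convex hypersurfaces on which a linear combination of elementary symmetric functions is prescribed, under a real root condition on the coefficients. We give a short, self-contained proof of their theorem. It uses no quotient concavity. The logarithmic concavity of the operator is enough, and this follows from the position of the roots of one polynomial in one variable.
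\end{abstract}
\maketitle

\section{Introduction}

Curvature estimates for fully nonlinear elliptic equations are delicate when the right hand side depends on the normal. Let $M\subset\mathbb R^{n+1}$ be a closed hypersurface with position vector $X$, outer unit normal $\nu$ and principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$. The model equation is
\begin{equation}\label{hessian}
\sigma_k(\kappa(X))=\psi(X,\nu(X)).
\end{equation}
Guan-Ren-Wang \cite{GRW} proved the curvature estimate for its convex solutions, and Chu \cite{Chu} shortened their proof by working with the largest principal curvature. Lu \cite{Lu} and Zhang \cite{Z} treated semi-convex solutions by means of concavity inequalities for $\sigma_k$, and Lu-Tsai \cite{LT} gave a short proof of a special case of Zhang's inequality. Recently, estimates for $k$-convex solutions were obtained by Yan \cite{Yan} for $n\leq 2k$ and by Yang \cite{Yang} for $n<2k$.

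Li-Ren-Wang \cite{LRW} studied convex solutions of the more general equation
\begin{equation}\label{EQ}
Q(\kappa(X))=\psi(X,\nu(X)),
\end{equation}
where
\begin{equation}\label{Q}
Q=\sum_{s=0}^k\alpha_s\sigma_s,\qquad \alpha_s\geq0,\quad \alpha_k=1,\quad 1\leq k\leq n.
\end{equation}
Their main theorem assumes the following condition, whose case $m=0$ is the normalization $\alpha_k=1$.

\medskip
\noindent{\bf Condition (C)}: For some $J\geq k$ and some $b\in\mathbb R^J$,
$$\frac{(n-k)!}{(n-k+m)!}\,\alpha_{k-m}=\sigma_m(b),\qquad m=0,1,\dots,k.$$

\noindent They deduce from it the concavity of $k-1$ quotients $(Q/S_l)^{1/(k-l)}$, which they call Condition (Q), and then run the iteration of \cite{GRW} over the ratios $\kappa_l/\kappa_1$. We replace Condition (Q) by a single weaker requirement.

\medskip
\noindent{\bf Condition (L)}: $\log Q$ is concave in $\Gamma_n=\{\kappa\in\mathbb R^n:\kappa_1,\dots,\kappa_n>0\}$.
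\medskip

Throughout, $M$ is of class $C^4$, and convex means $\kappa\in\overline\Gamma_n$. As in \cite{LRW}, the norm $\|M\|_{C^1}$ enters only through two constants $r,R$ with
\begin{equation}\label{C1}
0<r\leq u:=\langle X,\nu\rangle\leq|X|\leq R
\end{equation}
(see also Remark \ref{inradius}).

\begin{theo}\label{theoL}
Let $Q$ be given by \eqref{Q} and satisfy Condition (L). Let $M\subset\mathbb R^{n+1}$ be a closed convex solution of \eqref{EQ}, where $\psi$ is positive and $C^2$ in a neighborhood of the unit normal bundle of $M$ in $\mathbb R^{n+1}\times\mathbb S^n$. Then
\begin{equation}\label{est}
\max_{X\in M,\ 1\leq i\leq n}\kappa_i(X)\leq C,
\end{equation}
where $C$ depends only on $n$, $k$, $\|M\|_{C^1}$, $\inf\psi$ and $\|\psi\|_{C^2}$.
\end{theo}

Condition (L) can be checked on the diagonal.

\begin{theo}\label{theoC}
Let $Q$ be given by \eqref{Q}. If $q(t)=Q(t,\dots,t)$ has only real roots, then $Q$ satisfies Condition (L). This is the case whenever Condition (C) holds.
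\end{theo}

Together they give the main theorem of \cite{LRW}, which is Theorem 4 there.

\begin{theo}[Li-Ren-Wang]\label{main}
Let $Q$ be given by \eqref{Q} and satisfy Condition (C), and let $M$ and $\psi$ be as in Theorem \ref{theoL}. Then \eqref{est} holds with $C$ depending only on $n$, $k$, $\|M\|_{C^1}$, $\inf\psi$ and $\|\psi\|_{C^2}$.
\end{theo}

Let us compare with the closest earlier work. Dong-Xu-Zhang \cite{DXZ} handle sums of Hessian operators by writing $Q(\kappa)=\sigma_k(\kappa,y)$ with a fixed real vector $y$, so that inequalities for $\sigma_k$ can be applied. This does not cover Condition (C). For instance, $n=k=4$ and $b=(1,1,0,0)$ give $Q=\sigma_4+2\sigma_3+2\sigma_2$, and $\sigma_1(y)=\sigma_2(y)=2$ is impossible because it forces $|y|^2=0$.

Our test function $\kappa_1/u^N$ and the handling of the lower order terms are standard \cite{GRW,Chu,Yang}. For the third order terms, we apply concavity only in the variables $\kappa_2,\dots,\kappa_n$. This splitting is used for the $k$-Hessian operator in \cite[Lemma 3.1]{LT}, the nearest relative of Lemma \ref{key} below, and in \cite[Section 3]{DXZ}. As in \cite{Chu}, we allow a small loss in the coefficient of $h_{111}^2$. The simplifications are the following.
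\begin{itemize}
\item Logarithmic concavity alone controls the third order terms, the mixed ones included (Lemmas \ref{small} and \ref{key}). We need no quotients, no Newton inequalities and no cases according to the sizes of $\kappa_2,\dots,\kappa_n$.
\item No eigenvalue is differentiated. If $0\leq h\leq\varphi g$, then $\varphi h-h^2\geq0$, and we differentiate one entry of this tensor. This replaces the perturbation argument in \cite{Chu} and the multiplicity lemma \cite[Lemma 5]{BCD}.
\item The analysis of root branches in \cite[Section 4]{LRW} is replaced by a few lines about the polynomial $q$.
\end{itemize}

The last point rests on the half-plane case of the Grace-Walsh-Szeg\H{o} theorem \cite{W}, \cite[Chapter 3]{RS}. We include the classical proof by Laguerre's polar derivative.

\begin{lemm}\label{walsh}
Let $P$ be a symmetric polynomial in $n$ variables, affine in each of them, and let $H\subset\mathbb C$ be an open half-plane. If $p(z)=P(z,\dots,z)$ has no zero in $H$, then $P$ has no zero in $H^n$.
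\end{lemm}

\begin{proof}
By induction on $n$, it suffices to show that $P(\zeta,z,\dots,z)\neq0$ for distinct $\zeta,z\in H$. Let $\rho_1,\dots,\rho_n$ be the roots of $p$, with $n-\deg p$ of them placed at $\infty$. Then
$$P(\zeta,z,\dots,z)=p(z)+\frac{\zeta-z}{n}\,p'(z)=p(z)\cdot\frac1n\sum_{j=1}^n\frac{\zeta-\rho_j}{z-\rho_j}.$$
The M\"obius map $\rho\mapsto(\zeta-\rho)/(z-\rho)$ sends the complement of $H$ in the Riemann sphere onto a closed disc which misses $0$ and $\infty$. This disc is convex, so the average above is not zero.
\end{proof}

Section 2 proves Theorem \ref{theoL} and Section 3 proves Theorem \ref{theoC}. Section 4 concludes with Theorem \ref{main} and some remarks.

\section{The curvature estimates}

If $k=1$, the equation gives $\kappa_i\leq\psi$ directly. So we assume $k\geq2$, together with Condition (L).

Write $Q^{ii}=\partial Q/\partial\kappa_i$ and $Q^{pp,qq}=\partial^2Q/\partial\kappa_p\partial\kappa_q$, and put
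$$B=Q|_{\kappa_1=0},\qquad B_p=Q^{pp}|_{\kappa_1=0}\quad(p>1).$$
All of these are nonnegative in $\overline\Gamma_n$. Since $Q$ is symmetric and affine in each variable, $Q^{ii,ii}=0$ and
\begin{equation}\label{split}
Q=\kappa_1Q^{11}+B,\qquad Q^{pp}=\kappa_1Q^{11,pp}+B_p,\qquad Q^{11}=\kappa_pQ^{11,pp}+B_p.
\end{equation}
In particular $B_p\leq Q^{11}$. We first show that $B$ and $B_p$ are negligible in the first two identities when $\kappa_1$ is large.

\begin{lemm}\label{small}
If $\kappa\in\overline\Gamma_n$, $\kappa_1\geq1$ and $\Lambda\geq n(1+3Q(\kappa))$, then
$$B\leq\Lambda Q^{11},\qquad B_p\leq\Lambda Q^{11,pp}\quad(p>1).$$
\end{lemm}

\begin{proof}
At $\kappa'=(0,\kappa_2,\dots,\kappa_n)$, the function $Q$ has value $B$ and gradient $(Q^{11},B_2,\dots,B_n)$, whose entries are at most $Q^{11}$. Let $\theta=(1,\dots,1)$. If $B>0$, the concave function $t\mapsto\log Q(\kappa'+t\theta)$ lies below its tangent at $t=0$, so
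$$t^k\leq Q(\kappa'+t\theta)\leq B\exp\bigl(ntQ^{11}/B\bigr),\qquad t\geq0.$$
Choosing $t^k=3B$ gives
$$B\leq n(3B)^{1/k}Q^{11},$$
which also holds if $B=0$. This argument is valid in every degree $k\geq1$.

Now $Q^{pp}$ has the form \eqref{Q}, with degree $k-1$ in $n-1$ variables. It satisfies Condition (L), being the limit of $Q/\kappa_p$ as $\kappa_p\to\infty$. Hence
$$B_p\leq n(3B_p)^{1/(k-1)}Q^{11,pp}.$$
Since $B\leq Q$ and $B_p\leq Q^{11}\leq Q$, the lemma follows.
\end{proof}

\begin{lemm}\label{key}
Let $\kappa\in\overline\Gamma_n$, $Q(\kappa)>0$, $\Lambda\geq n(1+3Q(\kappa))$ and $N\geq1$. If $\kappa_1\geq nN\Lambda$, then $2\kappa_1Q^{11}\geq Q$, and for every $\xi\in\mathbb R^n$,
\begin{equation}\label{keyineq}
\kappa_1\sum_{p,q}Q^{pp,qq}\xi_p\xi_q+\Bigl(1-\frac1N\Bigr)Q^{11}\xi_1^2
\leq\frac{\bigl(\sum_pQ^{pp}\xi_p\bigr)^2}{Q^{11}}+\sum_{p>1}Q^{pp}\xi_p^2.
\end{equation}
\end{lemm}

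\begin{proof}
The first claim follows from \eqref{split} and $B\leq\Lambda Q^{11}\leq\kappa_1Q^{11}$. Set
$$v=Q^{11}\xi_1,\qquad w=\sum_{p>1}Q^{pp}\xi_p,\qquad\beta=\sum_{p>1}B_p\xi_p.$$
By \eqref{split}, $\kappa_1\sum_{p>1}Q^{11,pp}\xi_p=w-\beta$. Condition (L) in the direction $(0,\xi_2,\dots,\xi_n)$, extended to $\kappa$ by continuity, gives
$$\sum_{p,q>1}Q^{pp,qq}\xi_p\xi_q\leq\frac{w^2}{Q}\leq\frac{w^2}{\kappa_1Q^{11}}.$$
Therefore $Q^{11}$ times the left hand side of \eqref{keyineq} is at most
$$2v(w-\beta)+w^2+\Bigl(1-\frac1N\Bigr)v^2=(v+w)^2-\frac{v^2}{N}-2v\beta\leq(v+w)^2+N\beta^2.$$
Finally, $B_p\leq Q^{11}$ and $B_p\leq\Lambda Q^{11,pp}\leq\Lambda Q^{pp}/\kappa_1$, so
\[
N\beta^2\leq nN\sum_{p>1}B_p^2\xi_p^2\leq Q^{11}\sum_{p>1}Q^{pp}\xi_p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoL}]
Let $h$ be the second fundamental form and $\kappa_1$ its largest eigenvalue. Put $\Lambda=n(1+3\sup\psi)$, and let $N\geq1$ be a constant to be fixed at the end. Below, $C$ depends only on the quantities listed in the theorem, and not on $N$.

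Let $\kappa_1/u^N$ attain its maximum $c$ at $X_0$. By \eqref{C1} it suffices to bound $\kappa_1(X_0)$, so we may assume $\kappa_1(X_0)\geq nN\Lambda$. Choose an orthonormal basis $e_1,\dots,e_n$ at $X_0$ with $h_{ij}=\kappa_i\delta_{ij}$, and extend it by parallel transport along the geodesics from $X_0$.

Put $\varphi=cu^N$. The tensor $\varphi h-h^2$ has eigenvalues $\kappa_j(\varphi-\kappa_j)\geq0$. Hence
$$\varphi h_{11}-\sum_ph_{1p}^2\geq0,$$
with equality at $X_0$, where $\varphi=\kappa_1$. Differentiating once and twice along the geodesic tangent to $e_i$, we get at $X_0$
\begin{equation}\label{first}
h_{11i}=\varphi_i=\frac{N\kappa_1}{u}u_i,\qquad
\kappa_1\varphi_{ii}\geq\kappa_1h_{11ii}+2\sum_{p>1}h_{1pi}^2.
\end{equation}
Since $\varphi_{ii}=N\varphi u_{ii}/u+(1-1/N)\varphi_i^2/\varphi$, it follows that
\begin{equation}\label{second}
\frac{N\kappa_1^2}{u}u_{ii}\geq\kappa_1h_{11ii}+2\sum_{p>1}h_{1pi}^2-\Bigl(1-\frac1N\Bigr)h_{11i}^2.
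\end{equation}

By the Gauss, Weingarten and Codazzi equations, $h_{ijl}$ is totally symmetric, and at $X_0$
\begin{gather*}
u_i=\kappa_i\langle X,e_i\rangle,\qquad u_{ii}=\sum_lh_{iil}\langle X,e_l\rangle+\kappa_i-u\kappa_i^2,\\
h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2.
\end{gather*}
Write $a_l=d_\nu\psi(e_l)$. We differentiate \eqref{EQ} once and twice, viewing $\sigma_s$ as the sum of the principal $s\times s$ minors of $h$:
\begin{gather}
\sum_iQ^{ii}h_{iil}=d_X\psi(e_l)+\kappa_la_l,\label{d1}\\
\sum_iQ^{ii}h_{ii11}+\sum_{p\neq q}Q^{pp,qq}(h_{pp1}h_{qq1}-h_{pq1}^2)\geq\sum_la_lh_{11l}-C\kappa_1^2.\nonumber
\end{gather}
Let $G=\sum_iQ^{ii}\kappa_i^2$. These formulas, \eqref{first} and $0\leq\sum_iQ^{ii}\kappa_i\leq k\psi$ yield
\begin{align*}
\sum_iQ^{ii}u_{ii}&\leq\sum_la_lu_l+C-uG,\\
\sum_iQ^{ii}h_{11ii}&\geq\frac{N\kappa_1}{u}\sum_la_lu_l-C\kappa_1^2-\kappa_1G+\sum_{p\neq q}Q^{pp,qq}(h_{pq1}^2-h_{pp1}h_{qq1}).
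\end{align*}
Multiply \eqref{second} by $Q^{ii}\geq0$ and sum over $i$. The terms containing $a_l$ cancel, and we obtain
\begin{equation}\label{basic}
(N-1)\kappa_1^2G+T\leq C\kappa_1^3+CN\kappa_1^2,
\end{equation}
where $T$ collects the third order terms:
\begin{align*}
T={}&\kappa_1\sum_{p\neq q}Q^{pp,qq}(h_{pq1}^2-h_{pp1}h_{qq1})\\
&+2\sum_i\sum_{p>1}Q^{ii}h_{1pi}^2-\Bigl(1-\frac1N\Bigr)\sum_iQ^{ii}h_{11i}^2.
\end{align*}

For $p>1$, the coefficient of $h_{11p}^2$ in $T$ is at least $2\kappa_1Q^{11,pp}+2Q^{11}-Q^{pp}$, which is nonnegative by \eqref{split}. The terms $h_{1pq}^2$ with $1,p,q$ distinct also have nonnegative coefficients. We discard both kinds of terms and set $\xi_p=h_{pp1}$. Then Lemma \ref{key} and \eqref{d1} give
\begin{align*}
T&\geq-\kappa_1\sum_{p,q}Q^{pp,qq}\xi_p\xi_q-\Bigl(1-\frac1N\Bigr)Q^{11}\xi_1^2+2\sum_{p>1}Q^{pp}\xi_p^2\\
&\geq-\frac{(d_X\psi(e_1)+\kappa_1a_1)^2}{Q^{11}}\geq-C\kappa_1^3,
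\end{align*}
where the last step uses $2\kappa_1Q^{11}\geq\inf\psi$. The same bound gives $2G\geq\kappa_1\inf\psi$. Thus \eqref{basic} implies
$$\tfrac12(N-1)(\inf\psi)\,\kappa_1\leq C\kappa_1+CN.$$
With this $C$, we fix $N=1+2(C+1)/\inf\psi$ and conclude that $\kappa_1(X_0)\leq CN$.
\end{proof}

\section{Discussion of logarithmic concavity}

As in G\aa rding's theory \cite{Gar}, we obtain concavity by showing that $Q$ has only real roots along every line through a point of $\Gamma_n$.

\begin{proof}[Proof of Theorem \ref{theoC}]
Suppose that $q$ has only real roots. None of them is positive, because the coefficients of $q$ are nonnegative. Let $\kappa\in\Gamma_n$, $\xi\in\mathbb R^n$ and $t\in\mathbb C\setminus\mathbb R$. The numbers $\kappa_i+t\xi_i$ lie in the open half-plane
$$H=\{x+ty:\ x>0,\ y\in\mathbb R\}.$$
Since $H\cap\mathbb R=(0,\infty)$, the polynomial $q$ has no zero in $H$, and Lemma \ref{walsh} gives $Q(\kappa+t\xi)\neq0$. So the roots $t_j$ of $t\mapsto Q(\kappa+t\xi)$ are real, and they are nonzero because $Q(\kappa)>0$. Hence
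$$\frac{d^2}{dt^2}\Big|_{t=0}\log Q(\kappa+t\xi)=-\sum_jt_j^{-2}\leq0,$$
which is Condition (L).

Now assume Condition (C). We use the factorization from \cite[Section 4]{LRW}, but only on the diagonal:
\begin{align*}
q(t)=\sum_{m=0}^k\binom{n}{k-m}\alpha_{k-m}t^{k-m}
&=\binom nk\sum_{m=0}^k\sigma_m(b)\frac{k!}{(k-m)!}t^{k-m}\\
&=\binom nk\prod_{j=1}^J\Bigl(1+b_j\frac{d}{dt}\Bigr)t^k.
\end{align*}
If $p$ has degree $k$ and real roots $\rho_1,\dots,\rho_k$, and $z\notin\mathbb R$, then $p'(z)/p(z)=\sum_i(z-\rho_i)^{-1}$ is not real, so $p(z)+b_jp'(z)\neq0$. Thus $p+b_jp'$ again has degree $k$ and only real roots. Starting from $t^k$, we conclude that $q$ has only real roots.
\end{proof}

\section{The conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{theoC}, $Q$ satisfies Condition (L), so Theorem \ref{theoL} applies.
\end{proof}

We end with three remarks on the hypotheses.

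\begin{rema}
Theorem \ref{theoL} also contains the estimate under Condition (Q), which is \cite[Theorem 1]{LRW}, once $\alpha_k$ is normalized to $1$. For $k\geq2$, the case $l=1$ of that condition says that $F=(Q/S_1)^{1/(k-1)}$ is concave, where $S_1$ is $\sigma_1$ plus a nonnegative constant. Then $\log Q=(k-1)\log F+\log S_1$ is concave in $\Gamma_n$. The operators $\sigma_k(\kappa,y)$ with $y_j\geq0$, considered in \cite{DXZ}, are covered as well, since $\log\sigma_k$ is concave in the positive cone.
\end{rema}

\begin{rema}
Theorems \ref{theoL} and \ref{theoC} apply to more equations than Theorem \ref{main}. For $n=4$ and $Q=\sigma_4+3\sigma_3+6\sigma_2$ we have $q(t)=t^2(t+6)^2$, so \eqref{est} holds. Condition (C) would require $\sigma_1(b)=\sigma_2(b)=3$ and $\sigma_3(b)=\sigma_4(b)=0$, and Newton's identities would then give $\sum_jb_j^4=-9$.
\end{rema}

\begin{rema}\label{inradius}
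After a translation, the lower bound in \eqref{C1} follows from the upper bound and the equation. Indeed, $\sigma_n\leq\sigma_k^{n/k}\leq C$. So for every unit vector $e$, the projection of $M$ along $e$ has area
$$\frac12\int_M|\langle\nu,e\rangle|\geq\frac1{2C}\int_M\sigma_n|\langle\nu,e\rangle|=\frac1{2C}\int_{\mathbb S^n}|\langle x,e\rangle|\,dx.$$
If $M$ lies in a slab of width $d$ and $e$ is parallel to the slab, this area is at most $d(2R)^{n-1}$. Hence all widths of $M$ are bounded below. By John's theorem, the body enclosed by $M$ contains an ellipsoid whose concentric $(n+1)$-fold dilate contains $M$. It therefore contains a ball of controlled radius, whose center we take as the origin.
\end{rema}

\end{document}
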